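\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\Bl}{\mathbb{B}l_{Z/X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the generalized vanishing theorem]{A short proof of the generalized vanishing theorem for derived blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

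\begin{document}

\begin{abstract}
Yu Zhao's generalized vanishing theorem compares the extended Rees algebra of a closed embedding of quasi-smooth derived stacks with the direct images of the tautological line bundles on the derived blow-up. We give a short proof of both forms of the theorem. We divide the Rees algebra by generators of its degree one part, show that the quotient vanishes in high degrees, and then restore the generators one at a time. The vanishing is obtained without a local model, a presentation of the Rees algebra, or any computation of cohomology on a projective bundle. The same argument gives a connectivity bound for blow-ups in arbitrary centers of finite presentation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Let $f:Z\to X$ be a closed embedding of derived stacks, with derived blow-up $pr_f:\Bl\to X$ in the sense of \cite{Hek,HKR}. Two graded $\mc{O}_X[t^{-1}]$-modules are attached to $f$, where $t^{-1}$ has degree $-1$:
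\begin{enumerate}
\item the extended Rees algebra $R=R^{ext}_{Z/X}=\bigoplus_{d\in\mb{Z}}R^d$;
\item the module $W=W_{Z/X}=\bigoplus_{d\in\mb{Z}}W^d$ with $W^d:=pr_{f*}\mc{O}_{\Bl}(d)$, on which $t^{-1}$ acts by the equation of the exceptional divisor.
\end{enumerate}
Zhao \cite{Zhao} proved that, for quasi-smooth $Z$ and $X$, they agree in all degrees $d>-r$, where $r$ is the virtual codimension. He also described their difference in the remaining degrees. This paper gives a simpler proof of his theorem.

\subsection{Assumptions and notations}
Throughout, $\mb{C}$ is an algebraically closed field of characteristic $0$, and Tor-amplitudes are homological.

\begin{assumption}\label{ass}
The map $f:Z\to X$ is a closed embedding of derived Artin stacks over $\mb{C}$ such that
\begin{enumerate}
\item[(a)] the ideal of $\pi_0(Z)$ in $\pi_0(X)$ is locally finitely generated;
\item[(b)] the conormal complex $C:=L_{Z/X}[-1]$ is perfect, of Tor-amplitude $[0,1]$ and of constant rank $r$.
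\end{enumerate}
\end{assumption}

This covers the setting of \cite[Assumption 1.1]{Zhao}. There $Z$ and $X$ are quasi-smooth over a derived Artin stack $S$, with cotangent complexes of constant rank and Tor-amplitude $[-1,1]$. Quasi-smooth maps are locally of finite presentation, which gives (a); this finiteness cannot be omitted, by Remark~\ref{rem:finite}. The fiber sequence $f^*L_{X/S}\to L_{Z/S}\to L_{Z/X}$ shows that $C$ is perfect of Tor-amplitude $\leq 1$ and of rank $r=\rank L_{X/S}-\rank L_{Z/S}$. Finally, $C$ is connective because $f$ is a closed embedding.

Let $pr_C:\mb{P}_Z(C)\to Z$ be the derived projectivization. For $d\in\mb{Z}$ we put
\begin{gather*}
\mf{H}^+_d:=f_*S^d(C),\qquad \mf{E}_d:=f_*pr_{C*}\mc{O}_{\mb{P}_Z(C)}(d),\\
\mf{H}^-_d:=f_*\big((S^{-r-d}C)^\vee\otimes\det(C)^\vee\big)[1-r].
\end{gather*}
A bullet in place of $d$ denotes the sum over all $d$. The maps $\phi_C$ and $\psi_C$ below are those of Jiang's Theorem~\ref{thm:jiang}.

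\subsection{The two forms of the vanishing theorem}
The following are Theorems 5.6 and 5.9 of \cite{Zhao}, stated under Assumption~\ref{ass}.

\begin{theorem}[Generalized vanishing theorem I]\label{thm:I}
There is a canonical map $\phi^f:R\to W$ of graded $\mc{O}_X[t^{-1}]$-modules. It fits into a commutative diagram whose rows and columns are fiber sequences:
\begin{equation}\label{eq:main}
\begin{tikzcd}
R\ar[r,"t^{-1}"]\ar[d,"\phi^f"] & R\ar[r]\ar[d,"\phi^f"] & \mf{H}^+_\bullet\ar[d,"f_*\phi_C"]\\
W\ar[r,"t^{-1}"]\ar[d] & W\ar[r]\ar[d] & \mf{E}_\bullet\ar[d,"f_*\psi_C"]\\
\cofib(\phi^f)\ar[r,"t^{-1}"] & \cofib(\phi^f)\ar[r] & \mf{H}^-_\bullet .
\end{tikzcd}
\end{equation}
The component $\phi^f_d:R^d\to W^d$ is an equivalence for every $d>-r$.
\end{theorem}

\begin{theorem}[Generalized vanishing theorem II]\label{thm:II}
There are objects $\mf{W}_{a,b}\in\mathrm{QCoh}(X)$ for $a\leq b$, and maps
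\begin{align*}
\mf{w}&:\mf{W}_{a,b}\to\mf{W}_{a',b'} &&(a'\leq a,\ b'\leq b),\\
h^-_{a,b}&:\mf{W}_{a,b}\to\mf{H}^-_b &&(a\leq b),\\
h^+_{a,b}&:\mf{W}_{a,b}\to\mf{H}^+_a &&(a<b,\text{ or } a=b>-r),
\end{align*}
with the following properties.
\begin{enumerate}
\item The maps $\mf{w}$ are compatible with identities and composition.
\item $\mf{W}_{a,a}\simeq W^a$, and $\mf{w}:\mf{W}_{b,b}\to\mf{W}_{a,a}$ is $t^{a-b}$.
\item $\mf{W}_{a,b}\simeq R^a$ for $b>-r$, and $\mf{w}:\mf{W}_{a,b}\to\mf{W}_{a',b'}$ is $t^{a'-a}$ for $b\geq b'>-r$.
\item For $a<b$ there is a commutative diagram of fiber sequences
\[
\begin{tikzcd}
\mf{W}_{a+1,b+1}\ar[r,"\mf{w}"]\ar[d,"\mf{w}"] & \mf{W}_{a+1,b}\ar[r,"h^-"]\ar[d,"\mf{w}"] & \mf{H}^-_b\ar[d,"\mathrm{id}"]\\
\mf{W}_{a,b+1}\ar[r,"\mf{w}"]\ar[d,"h^+"] & \mf{W}_{a,b}\ar[r,"h^-"]\ar[d,"h^+"] & \mf{H}^-_b\\
\mf{H}^+_a\ar[r,"\mathrm{id}"] & \mf{H}^+_a .
\end{tikzcd}
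\]
\item For every $a$ there is a commutative diagram of fiber sequences
\[
\begin{tikzcd}[column sep=large]
\mf{W}_{a+1,a+1}\ar[r,"\mathrm{id}"]\ar[d,"\mf{w}"] & \mf{W}_{a+1,a+1}\ar[d,"\mf{w}"]\\
\mf{W}_{a,a+1}\ar[r,"\mf{w}"]\ar[d,"h^+"] & \mf{W}_{a,a}\ar[r,"h^-"]\ar[d] & \mf{H}^-_a\ar[d,"\mathrm{id}"]\\
\mf{H}^+_a\ar[r,"f_*\phi_{a,C}"] & \mf{E}_a\ar[r,"f_*\psi_{a,C}"] & \mf{H}^-_a .
\end{tikzcd}
\]
\item For $b\geq\max\{1-r,0\}$, the map $\mf{w}:\mf{W}_{0,b}\to\mf{W}_{0,0}$ is the unit $\mc{O}_X\to pr_{f*}\mc{O}_{\Bl}$. It is an equivalence if $r>0$.
\item For the same $b$, the map $h^+_{0,b}$ is the unit $\mc{O}_X\to f_*\mc{O}_Z$.
\end{enumerate}
\end{theorem}

The stated range for $h^+_{a,b}$ includes every case in which this map is constructed or used in \cite{Zhao}.

\subsection{Earlier proofs and the present one}
The substance of both theorems is the vanishing of $\cofib(\phi^f)$ in degrees $>-r$. Zhao proves it in three stages. He first presents $Z$ and $X$ locally as derived zero loci in one smooth ambient space, so that $f$ becomes a base change of the zero section of a derived cone. He then computes the blow-up and the deformation space of that zero section, using a presentation of the Rees algebra from \cite{HRS}. Finally he applies the generalized Serre theorem of Jiang \cite{Jiang}. Jiang and Zong \cite{JZ} recently carried out the same reduction over arbitrary bases, for closed embeddings that admit local zero-section models.

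Our proof uses none of these stages. On an affine chart, choose generators $w_1,\dots,w_n$ of $\pi_0R^1$ and put $Q=R/(w_1,\dots,w_n)$.
\begin{enumerate}
\item The universal property of $R$ forces $Q^d$ to be $d$-connective.
\item The algebra $Q/t^{-1}$ is an exterior algebra on $n-r$ generators. Together with (1), this shows that $Q$ vanishes in degrees $>n-r$.
\item The quotient of $\cofib(\phi^f)$ by all the $w_i$ is $Q[1]$. Restoring one $w_i$ lowers the bound by one, so the final bound is $(n-r)-n=-r$.
\end{enumerate}
Jiang's theorem plays no part in the vanishing. We use it only to identify the lower right corner of \eqref{eq:main}, whose statement already refers to it.

Several of the ideas have precedents. Step (1) is a form of Quillen's convergence theorem \cite[Theorem 8.8]{Qui}; see also \cite[Proposition 4.11]{Bhatt} and \cite[Proposition 4.1.1]{BBST}. We prove the form we need directly, by a truncation argument. Step (3) is the standard way of bounding the top degree of local cohomology by Koszul homology. Comparing a Rees algebra with its associated graded ring for such a purpose is classical; see for example \cite{Trung}. The construction of $\phi^f$ and of the objects $\mf{W}_{a,b}$ is Zhao's, and we include it for completeness.

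\subsection{Organization}
Sections~\ref{sec:not}--\ref{sec:rees} fix notation and state the results that we quote. Section~\ref{sec:proof} contains the whole proof. The two appendices are not needed for it. They record what the method gives for arbitrary centers and in arbitrary characteristic.

\section{Notations and graded derived algebra}\label{sec:not}

All functors and quotients are derived. A complex $M$ is \emph{$k$-connective} if $\pi_iM=0$ for $i<k$. The word \emph{degree} alone always refers to the $\mb{Z}$-grading $M=\bigoplus_dM^d$, and not to the homological degree. A \emph{graded algebra} is a connective commutative algebra in graded complexes. In characteristic $0$ it can be represented by a $\mb{Z}$-graded commutative dg algebra in non-negative homological degrees. We write $S^d$ for symmetric powers, with $S^d=0$ for $d<0$.

Let $T$ be a graded algebra, $M$ a graded $T$-module, and $w\in\pi_0T^e$. The quotient $M/w$ is given by
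\[
(M/w)^d=\cofib(w:M^{d-e}\to M^d),
\]
and $M/(w_1,\dots,w_n)$ is the iterated quotient. The graded algebra $T/(w_1,\dots,w_n)$ is a pushout. A map out of it is a map out of $T$ together with a null-homotopy of the image of each $w_i$.

We use the following standard facts.
\begin{itemize}
\item Push-forward along a quasi-compact, quasi-separated, schematic map commutes with arbitrary base change \cite[Theorem 3.7]{Jiang}.
\item If $F$ is finite locally free, then $S^d(F[1])\simeq(\wedge^dF)[d]$.
\item If $A\to B$ is a map of connective algebras that is surjective on $\pi_0$, with fiber $I$, then $\pi_0(I\otimes_AB)\cong\pi_1L_{B/A}$ \cite[Theorem 7.4.3.1]{HA}.
\end{itemize}

\section{Jiang's projectivization}\label{sec:jiang}

Let $C$ be a connective complex on $Z$. Put $\mb{V}_Z(C)=\Spec_ZS^\bullet(C)$, and let $\mb{V}^*_Z(C)$ be the complement of the zero section. A point of $[\mb{V}_Z(C)/\mb{G}_m]$ is a map from $C$ to a line bundle, and it avoids the zero section exactly when that map is surjective on $\pi_0$. Hence
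\[
\mb{P}_Z(C)=[\mb{V}^*_Z(C)/\mb{G}_m].
\]
Restricting functions from $\mb{V}_Z(C)$ to $\mb{V}_Z^*(C)$ gives, in degree $d$, the map
\[
\phi_{d,C}:S^d(C)\to pr_{C*}\mc{O}_{\mb{P}_Z(C)}(d)
\]
adjoint to the $d$-th power of the tautological quotient.

\begin{theorem}[Jiang {\cite[Theorem 5.6]{Jiang}}]\label{thm:jiang}
If $C$ is perfect of Tor-amplitude $[0,1]$ and rank $r$, then for every $d\in\mb{Z}$ there is a canonical fiber sequence
\[
S^d(C)\xrightarrow{\phi_{d,C}}pr_{C*}\mc{O}_{\mb{P}_Z(C)}(d)\xrightarrow{\psi_{d,C}}(S^{-r-d}C)^\vee\otimes\det(C)^\vee[1-r].
\]
\end{theorem}

We write $\phi_C$ and $\psi_C$ for the sums of these maps over $d$.

\section{Hekking's Rees algebra}\label{sec:rees}

We need only the basic properties of the Rees algebra. They hold for every closed embedding, and they say nothing about the cohomology of the blow-up.

\begin{theorem}[{\cite[\S\S6--7]{Hek}, \cite[Theorem A and Corollary B]{HKR}}]\label{thm:rees}
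Let $f:Z\to X$ be a closed embedding with conormal complex $C$. Its extended Rees algebra $R$ is a connective graded quasi-coherent $\mc{O}_X[t^{-1}]$-algebra, compatible with arbitrary base change on $X$. It has the following properties.
\begin{enumerate}
\item[(R1)] If $X=\Spec A$ and $Z=\Spec B$, then, naturally in the graded $A[t^{-1}]$-algebra $T$,
\[
\Map_{A[t^{-1}]}(R,T)\simeq\Map_A\big(B,(T/t^{-1})^0\big).
\]
\item[(R2)] $R^d\simeq\mc{O}_X$ for $d\leq0$, and $R/t^{-1}\simeq f_*S^\bullet(C)$ as graded $\mc{O}_X$-algebras.
\item[(R3)] Let $U\subset\Spec_XR$ be the complement of the common zero locus of the elements of positive degree. Then $\Bl=[U/\mb{G}_m]$. The line bundle $\mc{O}(d)$ corresponds to functions of degree $d$, and $t^{-1}:\mc{O}(1)\to\mc{O}$ cuts out the exceptional divisor.
\end{enumerate}
\end{theorem}

Property (R1) is the definition of $\Spec_XR$ as a Weil restriction, written in terms of algebras. It says that $[\Spec_XR/\mb{G}_m]$ classifies virtual Cartier divisors over $f$. See also \cite[\S4]{BH} and \cite[\S2]{HRS}.

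\section{The generalized vanishing theorem}\label{sec:proof}

\subsection{Dividing by the generators}\label{sec:Q}
In this subsection $X=\Spec A$, $Z=\Spec B$, and Assumption~\ref{ass} holds.

\begin{lemma}\label{lem:fg}
The $\pi_0A$-module $\pi_0R^1$ is finitely generated.
\end{lemma}

\begin{proof}
By (R2), $R^1$ is the fiber $I$ of $A\to B$. Let $J=\ker(\pi_0A\to\pi_0B)$. The sequence $\pi_1B\to\pi_0I\to J\to0$ is exact, and $\pi_0I/J\pi_0I\cong\pi_0C$. Choose finitely many elements of $\pi_0I$ whose images generate both $J$ and $\pi_0C$, and let $N$ be the quotient of $\pi_0I$ by them. Then $N=JN$. But $N$ is a quotient of $\pi_1B$, so $JN=0$.
\end{proof}

Fix generators $w_1,\dots,w_n$ of $\pi_0R^1$, and put
\[
Q:=R/(w_1,\dots,w_n).
\]
Since $\pi_0Q=\pi_0R/(w_1,\dots,w_n)$, the complex $Q^1$ is $1$-connective.

\begin{lemma}\label{lem:conn}
For every $d$, the complex $Q^d$ is $d$-connective.
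\end{lemma}

\begin{proof}
Put $T^d:=\tau_{\geq d}Q^d$. Then $T=\bigoplus_dT^d$ is a graded $A[t^{-1}]$-algebra mapping to $Q$. Indeed, in a dg model of $Q$, let $T^d$ consist of the elements of $Q^d$ of homological degree $>d$ together with the cycles of homological degree $d$. The Leibniz rule gives $T^aT^b\subset T^{a+b}$, and $T^d=Q^d$ for $d\leq0$. As $Q^1$ is $1$-connective, the map $T\to Q$ is an equivalence in degrees $0$ and $1$.

By (R1), for any graded $A[t^{-1}]$-algebra $T'$, the space $\Map_{A[t^{-1}]}(Q,T')$ is the fiber over $0$ of the map
\[
\Map_A\big(B,(T'/t^{-1})^0\big)\longrightarrow\Map_A(A^{\oplus n},T'^{\,1})
\]
that evaluates at $w_1,\dots,w_n$. Since $(T'/t^{-1})^0=\cofib(T'^{\,1}\to T'^{\,0})$, the map $T\to Q$ induces an equivalence on both of these spaces. Therefore $\Map(Q,T)\to\Map(Q,Q)$ is an equivalence, and the identity of $Q$ lifts to $T$. So $Q^d$ is a retract of $\tau_{\geq d}Q^d$.
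\end{proof}

\begin{corollary}\label{cor:U}
The open set $U$ is the union of the affine open sets $\Spec R[w_i^{-1}]$.
\end{corollary}

\begin{proof}
We have $\pi_0Q^d=0$ for $d>0$. So every element of positive degree in $\pi_0R$ lies in the ideal $(w_1,\dots,w_n)$.
\end{proof}

\begin{lemma}\label{lem:Q}
We have $Q^d=0$ for $d>n-r$.
\end{lemma}

\begin{proof}
The map $\pi_0R^1\to\pi_0C$ is onto, so the $w_i$ define a map $B^{\oplus n}\to C$ that is surjective on $\pi_0$. Its fiber $F$ is perfect and connective. It has Tor-amplitude $\leq0$ because $C$ has Tor-amplitude $\leq1$. Hence $F$ is locally free of rank $n-r$. The functor $S^\bullet_B$ preserves pushouts, so (R2) gives
\[
Q/t^{-1}\simeq S_B^\bullet(C)\otimes_{S_B^\bullet(B^{\oplus n})}B\simeq S_B^\bullet(F[1])\simeq\bigoplus_d(\wedge^dF)[d].
\]
Thus $t^{-1}:Q^{d+1}\to Q^d$ is an equivalence for $d>n-r$. For such $d$ we get $Q^d\simeq Q^e$ for all $e\geq d$. By Lemma~\ref{lem:conn}, $Q^d$ is $e$-connective for arbitrarily large $e$, so it is zero.
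\end{proof}

\subsection{The canonical morphism $\phi^f$}\label{sec:phi}
Now let $f$ be any map satisfying Assumption~\ref{ass}. By Corollary~\ref{cor:U}, the open embedding $U\subset\Spec_XR$ is quasi-compact. By (R3), $W$ is the direct image of $\mc{O}_U$ on $X$, with its grading. We define
\[
\phi^f:R\to W
\]
to be the restriction of functions to $U$, and we put $K:=\cofib(\phi^f)$. The map $\phi^f$ is $R$-linear and commutes with base change on $X$. Its degree $0$ part is the unit $\mc{O}_X\to pr_{f*}\mc{O}_{\Bl}$.

By (R2), the zero locus of $t^{-1}$ in $\Spec_XR$ is $\mb{V}_Z(C)$, and it meets $U$ in $\mb{V}^*_Z(C)$. By base change, the reduction of $\phi^f$ modulo $t^{-1}$ is the restriction of functions from $\mb{V}_Z(C)$ to $\mb{V}_Z^*(C)$. This is the map $f_*\phi_C:\mf{H}^+_\bullet\to\mf{E}_\bullet$, so we obtain the first two rows of \eqref{eq:main}. Taking vertical cofibers gives the third row, and Theorem~\ref{thm:jiang} identifies the last column.

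\subsection{The first form of the theorem}\label{sec:I}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
It remains to show that $K^d=0$ for $d>-r$. Assumption~\ref{ass} and $\phi^f$ are stable under base change, so we may assume that $X$ is affine and use the notation of \S\ref{sec:Q}. By Corollary~\ref{cor:U}, $U$ contains each $\Spec R[w_i^{-1}]$ and is disjoint from $\Spec Q$. By base change, $\phi^f$ becomes an equivalence after inverting any $w_i$, and $W\otimes_RQ=0$. In other words,
\begin{equation}\label{eq:K}
K[w_i^{-1}]=0\quad\text{for all }i,\qquad K/(w_1,\dots,w_n)\simeq Q[1].
\end{equation}

Put $K_i:=K/(w_1,\dots,w_i)$ for $0\leq i\leq n$. We show by descending induction on $i$ that
\[
K_i^d=0\qquad\text{for }d>i-r.
\]
For $i=n$ this is Lemma~\ref{lem:Q}. Suppose that it holds for some $i\geq1$, and let $d\geq i-r$. The maps in the sequence
\begin{equation}\label{eq:tel}
K_{i-1}^d\xrightarrow{w_i}K_{i-1}^{d+1}\xrightarrow{w_i}K_{i-1}^{d+2}\xrightarrow{w_i}\cdots
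\end{equation}
have cofibers $K_i^{d+1},K_i^{d+2},\dots$. These vanish, so all the maps are equivalences. The colimit of the sequence is $K_{i-1}[w_i^{-1}]^d$, which is zero by \eqref{eq:K}. Hence $K_{i-1}^d=0$ for $d>i-1-r$. The case $i=0$ is the theorem.
\end{proof}

\begin{remark}\label{rem:finite}
Condition (a) of Assumption~\ref{ass} is necessary. Let $A=\bigcup_N\mb{C}[x^{1/N}]$, let $J$ be the ideal generated by all $x^{1/N}$, and let $B=A/J$. The ideal $J$ is flat and idempotent, so $C=0$ and $r=0$. The blow-up is $\Spec A[x^{-1}]$, and $\phi_1^f$ is the inclusion $J\subset A[x^{-1}]$, which is not an equivalence.
\end{remark}

\subsection{The second form of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Following Zhao, we define $\mf{W}_{a,b}$ by the pushout
\[
\begin{tikzcd}
R^b\ar[r,"\phi^f_b"]\ar[d,"t^{a-b}"'] & W^b\ar[d]\\
R^a\ar[r] & \mf{W}_{a,b}.
\end{tikzcd}
\]
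Under $t^{-1}$ the modules $R$ and $W$ are towers, and $\phi^f$ is a map of towers. So this square is functorial in $(a,b)$, which defines $\mf{w}$ and proves (1). The right vertical map is an equivalence if $a=b$. The bottom map is an equivalence if $b>-r$, by Theorem~\ref{thm:I}. This proves (2) and (3).

For $a<b$, pasting of pushouts gives $\mf{W}_{a,b}\simeq R^a\sqcup_{R^{a+1}}\mf{W}_{a+1,b}$. The fiber sequence $R^a\to\mf{W}_{a,b}\to K^b$ is natural in $(a,b)$. Using \eqref{eq:main}, we obtain
\begin{align*}
\cofib(\mf{W}_{a+1,b}\to\mf{W}_{a,b})&\simeq\cofib(R^{a+1}\to R^a)\simeq\mf{H}^+_a&&(a<b),\\
\cofib(\mf{W}_{a,b+1}\to\mf{W}_{a,b})&\simeq\cofib(K^{b+1}\to K^b)\simeq\mf{H}^-_b&&(a\leq b).
\end{align*}
The first identification is natural in $b$, and the second is natural in $a$. They define $h^+$ and $h^-$ and prove (4). For $a=b>-r$, we let $h^+_{a,a}$ be the composite $\mf{W}_{a,a}\simeq R^a\to\mf{H}^+_a$. In all cases, $h^+_{a,b}$ restricts on $R^a$ to the projection $R^a\to\mf{H}^+_a$.

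The diagram in (5) is the octahedron of the composite
\[
W^{a+1}=\mf{W}_{a+1,a+1}\to\mf{W}_{a,a+1}\to\mf{W}_{a,a}=W^a.
\]
To identify its bottom row, consider the maps of arrows
\[
(R^{a+1}\to R^a)\longrightarrow(\mf{W}_{a+1,a+1}\to\mf{W}_{a,a+1})\longrightarrow(W^{a+1}\to W^a).
\]
The first is an equivalence on cofibers, and the composite is $(\phi^f_{a+1},\phi^f_a)$. So the bottom row is the degree $a$ part of the last column of \eqref{eq:main}.

Finally, let $b\geq\max\{1-r,0\}$, so that $\mf{W}_{0,b}\simeq R^0\simeq\mc{O}_X$. The map $\mf{W}_{0,b}\to\mf{W}_{0,0}$ is then $\phi^f_0$. This is the unit, and it is an equivalence when $0>-r$. The map $h^+_{0,b}$ is the $\mc{O}_X$-algebra map $R^0\to(R/t^{-1})^0=f_*\mc{O}_Z$. This proves (6) and (7).
\end{proof}

\appendix

\section{Blow-ups in arbitrary centers}

The Tor-amplitude of $C$ was used only in Lemma~\ref{lem:Q} and in Theorem~\ref{thm:jiang}. Without it we still have a uniform bound.

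\begin{proposition}
Let $f:Z\to X$ be a closed embedding, locally of finite presentation, of derived Artin stacks over $\mb{C}$. Then $\cofib(\phi^f_d)$ is $(d+1)$-connective for every $d$. In particular, $\mc{O}_{\Bl}(d)$ has no higher direct images on $X$ for $d\geq-1$.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine. Lemmas~\ref{lem:fg} and~\ref{lem:conn}, Corollary~\ref{cor:U}, the definition of $\phi^f$, and \eqref{eq:K} all remain valid. We show by descending induction on $i$ that $K_i^d$ is $(d+1)$-connective for all $d$. For $i=n$ this is Lemma~\ref{lem:conn}. If it holds for some $i\geq1$, then every map in \eqref{eq:tel} has a $(d+2)$-connective cofiber. The same is then true of the map from $K_{i-1}^d$ to the colimit. That colimit is zero, so $K_{i-1}^d[1]$ is $(d+2)$-connective. The last assertion follows because $R^d$ is connective.
\end{proof}

\section{Arbitrary characteristic}

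For simplicial commutative rings, the facts quoted in Sections~\ref{sec:not}--\ref{sec:rees} hold over $\mb{Z}$, with $S^d$ the derived symmetric power. Our proof used characteristic $0$ only once, in the dg construction of the algebra $T$ in Lemma~\ref{lem:conn}. The following construction replaces it, so Theorems~\ref{thm:I} and~\ref{thm:II} hold over any base.

Let $P_0$ be the free graded $A[t^{-1}]$-algebra on a generator of degree $0$ and homological degree $0$. Let $P_1$ be the free one on a generator of degree $1$ and homological degree $1$. Let $\mc{A}$ be the full subcategory of graded $A[t^{-1}]$-algebras that they generate under colimits.

Consider the condition that the degree $d$ part be $d$-connective for all $d$. It holds for $A[t^{-1}]$ and $P_0$. It holds for $P_1$, since $S^k(A[1])\simeq(\wedge^kA)[k]$. It is preserved by sifted colimits and, by the bar construction, by tensor products over $A[t^{-1}]$. So it holds for every object of $\mc{A}$.

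By the adjoint functor theorem, the inclusion of $\mc{A}$ has a right adjoint. Let $T\to Q$ be its counit at $Q$. Mapping $P_0$ and $P_1$ into it shows that $T^0\simeq Q^0$ and $\tau_{\geq1}T^1\simeq\tau_{\geq1}Q^1$. Both $T^1$ and $Q^1$ are $1$-connective, so $T\to Q$ is an equivalence in degrees $0$ and $1$. The second paragraph of the proof of Lemma~\ref{lem:conn} now shows that $Q^d$ is a retract of the $d$-connective complex $T^d$.

\end{document}
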